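\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}[1]{\mathbf 1\{#1\}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dt}{\widetilde D}
\newcommand{\K}{\mathcal K}
\newcommand{\filt}{\mathcal F}

\begin{document}

\title[Choices and intervals for an arbitrary rule]{Choices and intervals for an arbitrary rule: convergence, sharp rate and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Psi$-process of Maillard and Paquette repeatedly splits the interval found at a random quantile, with distribution function $\Psi$, of the size-biased distribution of interval lengths. We prove that the rescaled empirical distribution of lengths converges almost surely for every $\Psi$. The limit has mean one if and only if $\Psi(u)<1$ for all $u<1$. We also show that the rate of convergence is exactly $n^{-1/2}$, with a sub-Gaussian bound that is uniform in $\Psi$, and we prove a functional central limit theorem, again for every $\Psi$. The proofs rest on a maximum principle for a time-integrated form of the evolution, which bounds the error by the noise path by path.
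\end{abstract}

\maketitle

\section{Introduction}

Cut a circle of unit length at finitely many points, and go on adding cuts as follows. Two independent uniform points are proposed, and the cut is made at the one that lies in the longer interval. This is the \emph{max-$2$ process}. Preferring the shorter interval gives the \emph{min-$2$ process}, and proposing $k$ points gives the max-$k$ and min-$k$ processes. If one always cuts the longest interval, at a uniform point, one obtains the \emph{Kakutani process}.

Maillard and Paquette \cite{MP16} placed these rules in a single family, indexed by a distribution function $\Psi$, and proved under two assumptions on $\Psi$ that the distribution of interval lengths has a scaling limit. They asked whether the assumptions are needed, how fast the limit is approached, and whether there is a central limit theorem. We answer these three questions.

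\subsection*{Main results}

Let $\Psi$ be the distribution function of a probability measure on $(0,1]$, and set
\[
u_*=\min\{u:\Psi(u)=1\}.
\]
We index the process by the number $n\ge n_0$ of intervals, which shifts the index of \cite{MP16} by $n_0$. The lengths $I^{(n)}_1,\dots,I^{(n)}_n$ are positive and sum to one, and the $n_0$ initial lengths are arbitrary. Put
\[
\Dt_n(x)=\sum_{i=1}^n I_i^{(n)}\one{I_i^{(n)}\le x},\qquad
D_n(x)=\Dt_n(x/n),\qquad
\mu_n=\frac1n\sum_{i=1}^n\delta_{nI_i^{(n)}} .
\]
Given the past, draw independently $u_n$ with law $d\Psi$ and $v_n$ uniform on $(0,1)$. An interval of length
$\ell_n=\inf\{x:\Dt_n(x)\ge u_n\}$
is then replaced by two of lengths $\ell_nv_n$ and $\ell_n(1-v_n)$. This is the \emph{$\Psi$-process}. The max-$k$, min-$k$ and Kakutani processes have $\Psi(u)=u^k$, $1-(1-u)^k$ and $\one{u\ge1}$.

The main theorem of \cite{MP16} says that $\mu_n$ converges almost surely to a deterministic probability measure of mean one, provided that
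\begin{itemize}
\item[(C)] $\Psi$ is continuous, and
\item[(D)] $1-\Psi(u)\ge c(1-u)^\kappa$ on $(0,1)$, for some $c>0$ and $\kappa\ge1$.
\end{itemize}
Its authors expected (C) to be unnecessary. They suggested that (D) might be relaxed to the necessary condition $u_*=1$, possibly at the price of convergence in probability only. Our first result removes both assumptions and keeps almost sure convergence.

\begin{theorem}\label{thm:lln}
For every $\Psi$ there is a unique continuous nondecreasing function $F=F^\Psi:[0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq:profile}
F(x)=\int_0^x yf(y)\,dy,\qquad f(y)=\int_{(y,\infty)}\frac{d\Psi(F(z))}{z},\qquad \lim_{x\to\infty}\Psi(F(x))=1 .
\end{equation}
The measure $\mu(dy)=f(y)\,dy$ is a probability measure on $(0,\infty)$ with mean $u_*$. From any initial configuration, almost surely, $D_n\to F$ locally uniformly and $\mu_n\to\mu$ weakly.
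\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{MP16} holds if and only if $u_*=1$. When $u_*<1$ there is still a deterministic limit, and a total length $1-u_*$ is left in intervals much longer than $1/n$.

The second result is an inequality of Dvoretzky--Kiefer--Wolfowitz type. Its constants do not depend on $\Psi$.

\begin{theorem}\label{thm:rate}
There are $c,C>0$, depending only on $n_0$, such that for every $\Psi$, every $n\ge n_0$ and all $K,\ep>0$,
\begin{align}
\Pr\Big(\sup_{x\le K}|D_n(x)-F(x)|>\ep\Big)&\le 2e^{-cn\ep^2/K},\label{eq:dkw1}\\
\Pr\Big(\sup_{x\ge 1/K}|\mu_n(0,x]-\mu(0,x]|>\ep\Big)&\le 2e^{-cn\ep^2/K}.\label{eq:dkw2}
\end{align}
Moreover, almost surely,
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\sqrt{\frac n{\log\log n}}\ \sup_{x\le K}|D_n(x)-F(x)|\le C\sqrt K .
\end{equation}
\end{theorem}

Some restriction on $x$ is needed in \eqref{eq:dkw1}. Indeed $D_n(n)=1$, while $1-F(n)$ is of order $n^{-1/(k-1)}$ for the min-$k$ process \cite[Proposition 9.4]{MP16}.

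The third result identifies the fluctuations. It shows in particular that there is no $\Psi$ for which the rate $n^{-1/2}$ can be improved. Let $\Sigma\subset(0,\infty)$ be the set of discontinuities of $f$, that is, of corners of $F$. It is in bijection with the set of jumps of $\Psi$.

\begin{theorem}\label{thm:clt}
For every $\Psi$ there is a centered Gaussian process $(G(x))_{x\ge0}$, with c\`adl\`ag paths that are continuous off $\Sigma$, with the following property. One can realize $G$ and a copy of each $D_n$ on one probability space so that, almost surely,
\begin{enumerate}[(i)]
\item $\sqrt n\,(D_n(x_n)-F(x_n))\to G(x)$ whenever $x_n\to x\in[0,\infty)\setminus\Sigma$;
\item $\sqrt n\,(D_n(x)-F(x))\to\min\{G(x-),G(x)\}$ for every $x\in\Sigma$;
\item $\sqrt n\,(\mu_n(0,x_n]-\mu(0,x_n])\to G(x)/x-\int_x^\infty G(z)z^{-2}\,dz$ whenever $x_n\to x\in(0,\infty)\setminus\Sigma$.
\end{enumerate}
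The law of $G$ depends only on $\Psi$, and $\Var G(x)>0$ for all $x\in(0,\infty)\setminus\Sigma$ with $f(x)>0$. In particular, if $\Psi$ is continuous, then $\sqrt n(D_n-F)$ converges in law to $G$ in the topology of locally uniform convergence.
\end{theorem}

The process $G$ is given by \eqref{eq:G} in terms of a Gaussian field with the covariance \eqref{eq:W}. Our last result concerns the short intervals left out of \eqref{eq:dkw2}. For these the behavior of $\Psi$ at zero does matter, and we find the critical exponent. Write $d_K(\mu_n,\mu)=\sup_{x>0}|\mu_n(0,x]-\mu(0,x]|$.

\begin{theorem}\label{thm:kolmogorov}
If $\Psi(u)=O(|\log u|^{-\beta})$ as $u\to0$ for some $\beta>1$, then $\E\, d_K(\mu_n,\mu)=O(n^{-1/2})$. If $\Psi(u)=(1+|\log u|)^{-\beta}$ with $0<\beta<1$, then $\sqrt n\,d_K(\mu_n,\mu)\to\infty$ in probability.
\end{theorem}

The first case contains all max-$k$ and min-$k$ processes.

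\subsection*{Methodology}

We start from the drift computed in \cite[Section 2]{MP16}. In terms of the averaging operator $Hg(x)=x\int_x^\infty g(z)z^{-2}\,dz$, it reads
\[
\Dt_t(x)=x\int_0^t(H-1)(\Psi\circ\Dt_s)(x)\,ds+N_t(x),
\]
where the noise $N$ is a martingale up to a small error. The function $F(tx)$ solves the same equation without noise. In \cite{MP16} the noiseless equation is shown to contract a weighted $L^1$ norm. The noise is not controlled in that norm, and convergence is obtained by compactness. This gives no rate, and it is the compactness argument that calls for (C) and (D).

We look instead at the time integral
\[
J_t(x)=\int_0^t\big[\Psi(\Dt_s(x))-\Psi(F(sx))\big]\,ds .
\]
The error $\Dt_t(x)-F(tx)$ equals $x(R_t(x)-J_t(x))$, where $R=HJ+N/x$. Since $\Psi$ is nondecreasing, $J_t(x)$ can only move towards $R_t(x)$. Since $H$ averages over larger values of $x$, this maximum principle closes up and bounds the error by the noise, path by path. No other property of $\Psi$ is used. A chaining estimate for the noise then gives Theorems~\ref{thm:lln} and~\ref{thm:rate}.

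For the central limit theorem we must linearize the equation without differentiating $\Psi$. We pass to the times at which $t\mapsto\Dt_t(x)$ crosses given levels, because the nonsmooth part of the equation is exactly linear in these times. The resulting one-dimensional statements are assembled by the method of half-relaxed limits of Barles and Perthame \cite{BP88}.

\subsection*{Discussion}

Two members of the family were already well understood. For $\Psi(u)=u$ the intervals are uniform spacings, for which see \cite{Pyke65}. For the Kakutani process, Pyke \cite{Pyke80} proved that $\mu_n$ converges to the uniform law on $[0,2]$, and Pyke and van Zwet \cite{PvZ04} proved a functional central limit theorem. Daly and Wade \cite{DW25} recently added a Berry--Esseen bound for the longest interval. The analysis of the Kakutani process is built on the first time at which all intervals have length at most $x$, an idea of Lootgieter \cite{Loo77} and van Zwet \cite{vZ78}. Our crossing times generalize theirs, although the branching property they rely on is lost for other $\Psi$.

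Work on general $\Psi$-processes after \cite{MP16} has dealt with the positions of the cuts. Junge \cite{Junge15} proved equidistribution for a class that includes the max-$2$ process, and Maillard and Paquette \cite{MP22} proved it for all $\Psi\in C^1[0,1]$ satisfying (D). The latter paper uses the convergence theorem under (C) and (D), and notes that rates are unknown in general. We know of no earlier rate or central limit theorem even for the max-$2$ process.

\subsection*{Open questions}

Our results concern lengths only. They do not decide whether the cuts equidistribute for every $\Psi$ with $u_*=1$, and they do not give the order of the longest interval. Theorem~\ref{thm:kolmogorov} leaves open the case $\beta=1$.

\subsection*{Overview of the article}

Section~\ref{sec:def} sets up the evolution equation, and Section~\ref{sec:profile} constructs $F$. The maximum principle is proved in Section~\ref{sec:stability}, and the noise is estimated in Section~\ref{sec:noise}. Theorems~\ref{thm:lln} and~\ref{thm:rate} follow in Section~\ref{sec:proofs}. Section~\ref{sec:linear} contains the linearization, which is deterministic. Sections~\ref{sec:clt} and~\ref{sec:kolmogorov} prove Theorems~\ref{thm:clt} and~\ref{thm:kolmogorov}.

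\section{Definitions}\label{sec:def}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\filt_n$ for the $\sigma$-field generated by $(u_k,v_k)_{k<n}$. Through Section~\ref{sec:proofs}, the constants $c,C$ depend only on $n_0$. After that they may also depend on $\Psi$ and on other fixed data.

For a function $g$ on $(0,\infty)$, let
\[
Hg(x)=x\int_x^\infty\frac{g(z)}{z^2}\,dz=\int_0^1g(x/y)\,dy .
\]
On functions of time and space, $H$ acts in the space variable. It commutes with dilations, it multiplies $x^\alpha$ by $1/(1-\alpha)$ for $\alpha<1$, and
\begin{equation}\label{eq:Hprime}
(Hg)'(x)=\frac{Hg(x)-g(x)}x\quad\text{for a.e. }x .
\end{equation}
If $P$ is the distribution function of a finite measure on $(0,\infty)$, then by Fubini's theorem
\begin{equation}\label{eq:parts}
x\int_{(x,\infty)}\frac{dP(z)}z=(H-1)P(x).
\end{equation}

One step of the process gives $\Dt_{n+1}(x)-\Dt_n(x)=b(\ell_n,v_n,x)$, where
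\[
b(\ell,v,x)=\one{\ell>x}\big(\ell v\one{\ell v\le x}+\ell(1-v)\one{\ell(1-v)\le x}\big).
\]
Direct computation shows that
\begin{equation}\label{eq:b}
0\le b\le2x,\qquad\int_0^1b(\ell,v,x)\,dv=\frac{x^2}\ell\one{\ell>x},\qquad\int_0^\infty b(\ell,v,x)\frac{dx}{x^2}=1 .
\end{equation}
We discard the null event on which some $u_n$ exceeds $u_*$. Then $\Dt_n(x)$ stops growing once it reaches $u_*$, so that
\begin{equation}\label{eq:cap}
\Dt_{n_0}(x)\le n_0x,\qquad \Dt_n(x)\le\max\{n_0x,\,u_*+2x\}.
\end{equation}

Given $\filt_n$, the length $\ell_n$ has distribution function $\Psi\circ\Dt_n$. By \eqref{eq:parts} and \eqref{eq:b}, the compensator of $\Dt_n(x)-\Dt_{n_0}(x)$ is
\[
A_n(x)=\sum_{k=n_0}^{n-1}x^2\,\E\big[\ell_k^{-1}\one{\ell_k>x}\,\big|\,\filt_k\big]=\sum_{k=n_0}^{n-1}x(H-1)(\Psi\circ\Dt_k)(x).
\]
Each summand lies in $[0,x\wedge1]$. Let $M_n=\Dt_n-\Dt_{n_0}-A_n$. This is a martingale for each $x$, and it vanishes for $x\ge1$.

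For real $t\ge0$, let $\Dt_t$ and $M_t$ be the values at time $\max\{\lfloor t\rfloor,n_0\}$. Define the \emph{noise} $N$ by
\begin{equation}\label{eq:evolution}
\Dt_t(x)=x\int_0^t(H-1)(\Psi\circ\Dt_s)(x)\,ds+N_t(x).
\end{equation}
The difference $N_t-M_t$ equals $\Dt_{n_0}$ minus the drift accumulated over at most $n_0+1$ units of time. Hence
\begin{equation}\label{eq:NM}
|N_t(x)-M_t(x)|\le(n_0+1)(x\wedge1).
\end{equation}

\section{Construction of the limiting profile}\label{sec:profile}

\begin{lemma}\label{lem:profile}
There is a continuous nondecreasing solution $F$ of \eqref{eq:profile} with the following properties, in which $\nu$ is the probability measure with distribution function $\Psi\circ F$.
\begin{enumerate}[(i)]
\item For some $x_*\in(0,\infty]$, the function $F$ is a homeomorphism from $[0,x_*]$ onto $[0,u_*]$, and it pushes $\nu$ forward to $d\Psi$. The function $f$ is positive on $(0,x_*)$ and vanishes on $[x_*,\infty)$.
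\item $\mu(dy)=f(y)\,dy$ is a probability measure with mean $u_*$, and
\begin{equation}\label{eq:munu}
\mu(0,x]=\nu(0,x]+xf(x).
\end{equation}
\item If $x_*<\infty$, then $(1-\Psi(u_*-h))/h\to\infty$ as $h\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the inverse of $F$ by monotone iteration. Let $q_0(u)=u$ and, for $0<w<u_*$ and $0\le u\le u_*$,
\[
\phi_k(w)=\int_{(w,u_*]}\frac{d\Psi}{q_k},\qquad q_{k+1}(u)^2=2\int_0^u\frac{dw}{\phi_k(w)} .
\]
Since $\phi_0(w)\le1/w$, we have $q_1\ge q_0$. The iteration preserves order, so $q_k$ increases to a limit $q$. If $q_k$ is finite $d\Psi$-a.e., then $0<\phi_k<\infty$ on $(0,u_*)$, and by Tonelli's theorem
\[
\int q_{k+1}\,d\Psi\le\int\frac{q_{k+1}^2}{q_k}\,d\Psi=2\int_0^{u_*}\frac{\phi_k(w)}{\phi_k(w)}\,dw=2u_* .
\]
By induction this holds for all $k$, so $q$ is finite $d\Psi$-a.e. Passing to the limit,
\[
q(u)^2=2\int_0^u\frac{dw}{\phi(w)},\qquad\text{where}\quad\phi(w)=\int_{(w,u_*]}\frac{d\Psi}q\in(0,\infty).
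\]
The same use of Tonelli's theorem gives $\int q\,d\Psi=2u_*$.

Set $x_*=q(u_*)$. Then $q:[0,u_*]\to[0,x_*]$ is a homeomorphism, locally bi-Lipschitz in the interior, and $qq'=1/\phi$ a.e. Let $F$ be its inverse, extended by the value $u_*$ beyond $x_*$. The image of $d\Psi$ under $q$ has distribution function $\Psi\circ F$, so it equals $\nu$. Consequently $f=\phi\circ F$ on $(0,x_*)$, $f=0$ on $[x_*,\infty)$, and $F'(x)=xf(x)$ a.e. This proves \eqref{eq:profile} and (i).

Let $\xi$ have law $\nu$, and let $U$ be an independent uniform variable on $(0,1)$. Then $U\xi$ has density $f$, mean $u_*$ and distribution function $H(\Psi\circ F)$. Together with \eqref{eq:parts}, this gives (ii).

By \eqref{eq:munu}, $F'\le1-\Psi\circ F$. Integrating from $q(u_*-h)$ to $x_*$ gives
$h\le(x_*-q(u_*-h))(1-\Psi(u_*-h))$, and (iii) follows.
\end{proof}

We keep this notation from now on. Note that $f$ is nonincreasing and right-continuous, that $\nu(dx)=-x\,df(x)$, and that $\Sigma$ is the set of atoms of $\nu$. By \eqref{eq:parts}, every solution of \eqref{eq:profile} satisfies
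\begin{equation}\label{eq:selfsimilar}
F(tx)=x\int_0^t(H-1)\big[\Psi(F(s\,\cdot))\big](x)\,ds .
\end{equation}

\section{Stability of the evolution}\label{sec:stability}

Define
\begin{gather*}
Z_t(x)=\Dt_t(x)-F(tx),\qquad J_t(x)=\int_0^t\big[\Psi(\Dt_s(x))-\Psi(F(sx))\big]\,ds,\\
R_t(x)=HJ_t(x)+\frac{N_t(x)}x .
\end{gather*}
Subtracting \eqref{eq:selfsimilar} from \eqref{eq:evolution} gives
\begin{equation}\label{eq:ZRJ}
Z_t(x)=x\big(R_t(x)-J_t(x)\big).
\end{equation}
Say that a locally Lipschitz function $j$ of one variable \emph{chases} a function $r$ if $j'\le0$ a.e.\ on $\{j>r\}$ and $j'\ge0$ a.e.\ on $\{j<r\}$. By \eqref{eq:ZRJ} and the monotonicity of $\Psi$, the function $t\mapsto J_t(x)$ chases $t\mapsto R_t(x)$.

\begin{lemma}\label{lem:chase}
If $j$ chases $r$ on $[s,t]$, then
\[
\min\Big\{j(s),\inf_{[s,t]}r\Big\}\le j(t)\le\max\Big\{j(s),\sup_{[s,t]}r\Big\}.
\]
\end{lemma}

\begin{proof}
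Let $m$ be the right-hand side. The function $(j-m)^+$ is Lipschitz, vanishes at $s$, and has nonpositive derivative a.e. So it vanishes at $t$. The lower bound is symmetric.
\end{proof}

\begin{proposition}\label{prop:stability}
Fix $T\in(0,\infty]$, and write $g^*(x)=\sup_{t\le T}|g_t(x)|$. For all $x>0$,
\begin{equation}\label{eq:stability}
xJ^*(x)\le xR^*(x)\le(N^*+HN^*)(x),\qquad Z^*(x)\le2(N^*+HN^*)(x).
\end{equation}
Furthermore, for integers $n_0\le n\le T$,
\begin{equation}\label{eq:count}
n\,\big|\mu_n(0,nx]-\mu(0,nx]\big|\le\frac4x(N^*+HN^*)(x).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $T<\infty$. Since $J_0=0$, Lemma~\ref{lem:chase} gives
\begin{equation}\label{eq:closing}
J^*\le R^*\le HJ^*+N^*/x .
\end{equation}
We have $J^*\le T$. For $x\ge1$ we have $J^*(x)=\int_0^T(1-\Psi(F(sx)))\,ds$, which tends to zero as $x\to\infty$. Hence $HJ^*$ is locally absolutely continuous and vanishes at infinity. By \eqref{eq:Hprime} and \eqref{eq:closing}, $-(HJ^*)'\le N^*/x^2$ a.e. Integrating from $x$ to infinity gives $HJ^*\le HN^*/x$. Now \eqref{eq:stability} follows from \eqref{eq:closing} and \eqref{eq:ZRJ}.

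Next, $\mu_n(dy)=y^{-1}dD_n(y)$ and $\mu(dy)=y^{-1}dF(y)$ are probability measures. So by \eqref{eq:parts},
\begin{equation}\label{eq:mudiff}
\mu_n(0,y]-\mu(0,y]=y^{-1}(1-H)(D_n-F)(y).
\end{equation}
The left-hand side of \eqref{eq:count} is therefore $|Z_n(x)-HZ_n(x)|/x$. By \eqref{eq:Hprime} and \eqref{eq:ZRJ}, $Z_n/x^2=(HJ_n)'+N_n/x^2$ a.e. Integration gives $HZ_n=-xHJ_n+HN_n$. Thus $|HZ_n|\le2HN^*$, and \eqref{eq:count} follows.
\end{proof}

\section{Bounds for the noise}\label{sec:noise}

We use the Burkholder--Rosenthal inequality with the constants found by Hitczenko, as stated in \cite[Theorem 4.1, (4.2)]{Pin94}. If $Y$ is a real martingale started at zero, with predictable quadratic variation $\langle Y\rangle$, then for $p\ge2$ and an absolute constant $C$,
\begin{equation}\label{eq:BR}
\big\|\sup_n|Y_n|\big\|_p\le C\Big(\sqrt p\,\big\|\langle Y\rangle_\infty^{1/2}\big\|_p+p\,\big\|\sup_n|Y_{n+1}-Y_n|\big\|_p\Big).
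\end{equation}

\begin{lemma}\label{lem:increasing}
Let $X$ be an adapted process started at zero, with increments in $[0,\gamma]$ and compensator $\widehat X$. Let $p\ge2$ and $\delta\ge p\gamma$. If $\|X_\infty\|_p\le\delta$ or $\|\widehat X_\infty\|_p\le\delta$, then
\[
\|X_\infty\|_p+\|\widehat X_\infty\|_p\le C\delta,\qquad\big\|\sup_n|X_n-\widehat X_n|\big\|_p\le C\sqrt{p\gamma\delta}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may stop $X$ at a fixed time, so that all norms are finite. Since $\langle X-\widehat X\rangle\le\gamma\widehat X$, inequality \eqref{eq:BR} gives
\[
\big\|\sup_n|X_n-\widehat X_n|\big\|_p\le C\Big(\sqrt{p\gamma\|\widehat X_\infty\|_p}+p\gamma\Big)\le\tfrac12\|\widehat X_\infty\|_p+C'p\gamma .
\]
The last bound and the triangle inequality give the first claim. The middle bound then gives the second.
\end{proof}

\begin{lemma}\label{lem:chaining}
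Let $a>0$ and $m\ge p\ge4$. Let $\tau\le\infty$ be a stopping time with $\|A_\tau(a)\|_p\le ma$. Then
\[
\Big\|\sup_{n\le\tau}\sup_{x\in[a,2a]}|M_n(x)|\Big\|_p\le Ca\sqrt{pm}.
\]
Moreover, for every integer $i\ge0$ with $2^i\le m/p$,
\[
\Big\|\sup_{n\le\tau}\ \sup_{x,x'\in[a,2a],\ |x-x'|\le a2^{-i}}|M_n(x)-M_n(x')|\Big\|_p\le C2^{-i/4}a\sqrt{pm}.
\]
\end{lemma}

\begin{proof}
Stop all processes at $\tau$. Let $k$ be the largest integer with $2^k\le m/p$. For $0\le j\le k$, divide $(a,2a]$ into $2^j$ cells $Q=(x,x']$ of equal length, and put $\delta_j=am2^{-j}\ge pa$.

Let $X^+_n$ be the total length of the intervals with length in $Q$ that have been created by time $n$, not counting the initial ones. Let $X^-_n$ be the total length of the intervals with length in $Q$ that have been split by time $n$. Both processes have increments in $[0,4a]$, and
\[
M(x')-M(x)=(X^+-\widehat X^+)-(X^--\widehat X^-).
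\]
Splitting an interval of length $\ell$ creates on average at most $2|Q|\ell^{-1}\one{\ell>a}$ pieces with length in $Q$. Hence $\widehat X^+_\infty\le4|Q|A_\tau(a)/a$, which has $L^p$ norm at most $4\delta_j$. Also $X^-\le X^++2an_0$. By Lemma~\ref{lem:increasing}, the sum $V_Q$ of the terminal values of $X^\pm$ and $\widehat X^\pm$ satisfies $\|V_Q\|_p\le C\delta_j$, and
\[
\big\|\sup_n|M_n(x')-M_n(x)|\big\|_p\le C\sqrt{pa\delta_j}=C2^{-j/2}a\sqrt{pm}.
\]
Taking the maximum over the $2^j$ cells inside the norm costs a factor of at most $2^{j/p}\le2^{j/4}$. So generation $j$ contributes at most $C2^{-j/4}a\sqrt{pm}$.

For every $y\in Q$ and every $n$ we have $|M_n(y)-M_n(x)|\le V_Q$, because the four processes are monotone in the set $Q$. In generation $k$ we have $\delta_k\le2pa$, so that
\[
\big\|\max_QV_Q\big\|_p\le C2^{k/4}\delta_k\le C2^{k/4}\sqrt{pa\delta_k}=C2^{-k/4}a\sqrt{pm}.
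\]
Link each point to the left endpoints of its cells of generations $k,k-1,\dots,i$, and sum these bounds. This proves the second claim. The first follows from the case $i=0$ and from Lemma~\ref{lem:increasing} applied to $\Dt_n(a)-\Dt_{n_0}(a)$.
\end{proof}

In the rest of this section and in the next, stars denote suprema over all $t\ge0$.

\begin{proposition}\label{prop:noise}
For $p\ge4$ and $a>0$,
\begin{equation}\label{eq:noise1}
\big\|\sup_{x\le a}N^*(x)\big\|_p\le C\big(\sqrt{pa}+p(a\wedge1)\big).
\end{equation}
If $pa\le1$, then
\begin{equation}\label{eq:noise2}
\big\|\sup_{x\le a}(N^*+HN^*)(x)\big\|_p\le C\sqrt{pa}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Dt_n\le1$, Lemma~\ref{lem:increasing} gives
\begin{equation}\label{eq:Ainfty}
\|A_\infty(a)\|_p\le C(1+pa).
\end{equation}
So Lemma~\ref{lem:chaining} applies with $\tau=\infty$ and $m=C(a^{-1}+p)$. It bounds the $L^p$ norm of $\sup_{[a,2a]}M^*$ by $C(\sqrt{pa}+pa)$. Sum over dyadic blocks, recall that $M$ vanishes on $[1,\infty)$, and use \eqref{eq:NM}. This gives \eqref{eq:noise1}.

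For \eqref{eq:noise2}, note that
\[
\sup_{x\le a}HN^*(x)\le\sup_{x\le a}N^*(x)+a\int_a^{1/p}\frac{N^*(z)}{z^2}\,dz+a\int_{1/p}^\infty\frac{N^*(z)}{z^2}\,dz .
\]
By \eqref{eq:noise1}, the first two terms have $L^p$ norm at most $C\sqrt{pa}$. In the third we use $N^*\le C+A_\infty$. The process $\int_{1/p}^\infty(\Dt_n-\Dt_{n_0})(z)z^{-2}\,dz$ is bounded by $p$ and, by \eqref{eq:b}, has increments in $[0,1]$. By Lemma~\ref{lem:increasing}, its compensator $\int_{1/p}^\infty A_n(z)z^{-2}\,dz$ has $L^p$ norm at most $Cp$. So the third term has norm at most $Cpa\le C\sqrt{pa}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lln} and~\ref{thm:rate}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $F$ be the function of Lemma~\ref{lem:profile}, and set
\[
Y(a)=\sup_{t\ge0}\,\sup_{x\le a}|\Dt_t(x)-F(tx)|.
\]
Then $\|Y(a)\|_p\le C\sqrt{pa}$ for all $a>0$ and $p\ge4$. For $pa\le1$ this follows from \eqref{eq:stability} and \eqref{eq:noise2}, and for $pa>1$ it follows from $Y\le1$. Markov's inequality, optimized over $p$, gives
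\begin{equation}\label{eq:Ytail}
\Pr\big(Y(a)>\lambda\sqrt a\big)\le2e^{-c\lambda^2},\qquad\lambda>0 .
\end{equation}
The choice $a=K/n$ yields \eqref{eq:dkw1}. By \eqref{eq:mudiff}, the supremum in \eqref{eq:dkw2} is at most
\[
2K\sum_{k\ge0}2^{-k}\,Y\big(2^{k+1}/(Kn)\big).
\]
This has $L^p$ norm at most $C\sqrt{pK/n}$, and \eqref{eq:dkw2} follows in the same way.

Finally, by \eqref{eq:Ytail} and the Borel--Cantelli lemma, almost surely $Y(2^{-k})\le C\sqrt{2^{-k}\log k}$ for all large $k$. Since $Y$ is nondecreasing, this implies \eqref{eq:lil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
The existence of $F$ and the properties of $\mu$ are in Lemma~\ref{lem:profile}. Locally uniform convergence of $D_n$ follows from \eqref{eq:lil}. Weak convergence of $\mu_n$ follows from \eqref{eq:mudiff} by bounded convergence. The proof of \eqref{eq:stability} used nothing about $F$ beyond \eqref{eq:profile}. So every solution of \eqref{eq:profile} is the almost sure limit of $D_n$, and there is only one.
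\end{proof}

\section{Linearization of the evolution}\label{sec:linear}

For $0<s<x_*$, let $\kappa_s$ be the probability measure on $[0,s]$ given by
\[
\kappa_s[0,a]=\frac{f(s)}{f(a)},\qquad0<a\le s .
\]
It has an atom at zero if $f(0+)<\infty$. For $s=0$ and for $s\ge x_*$, let $\kappa_s=\delta_s$. The map $s\mapsto\kappa_s$ is weakly right-continuous, has left limits $\kappa_{s-}$, and is continuous off $\Sigma$. This includes the point $x_*$ when it is finite and not in $\Sigma$, since then $f(x_*-)=0$.

For a locally uniformly bounded sequence of functions $g_n$, the \emph{half-relaxed limits} are
\[
\overline g(s)=\limsup_{n\to\infty,\ s'\to s}g_n(s'),\qquad\underline g(s)=\liminf_{n\to\infty,\ s'\to s}g_n(s').
\]
They are upper and lower semicontinuous, respectively. If they agree, then $g_n$ converges locally uniformly to their common value, which is continuous.

The first lemma describes the evolution at a single value of $x$.

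\begin{lemma}\label{lem:onedim}
Let $0<T<\infty$ and $0<\ep_n\to0$. Let $d_n:[0,T)\to[0,1]$ be nondecreasing and right-continuous. Suppose that $d_n(0)$, the largest jump of $d_n$, and $(\sup d_n-u_*)^+$ are all $o(\ep_n)$. Put
\[
\zeta_n=\frac{d_n-F}{\ep_n},\qquad\chi_n(s)=\frac1{\ep_n}\int_0^s\big[\Psi(d_n(y))-\Psi(F(y))\big]\,dy,\qquad\rho_n=\zeta_n+\chi_n ,
\]
and assume that the $\rho_n$ are uniformly bounded.
\begin{enumerate}[(i)]
\item If $s_n\to s\in[0,T)\setminus\Sigma$, then
\[
\int\underline\rho\,d\kappa_s\le\liminf_n\chi_n(s_n)\le\limsup_n\chi_n(s_n)\le\int\overline\rho\,d\kappa_s .
\]
\item If $\overline\rho=\underline\rho=\rho$ and $s\in\Sigma\cap(0,T)$, then
$\chi_n(s)\to\max\{\int\rho\,d\kappa_{s-},\int\rho\,d\kappa_s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi_n$ chases $\rho_n$. Hence $\chi_n$ and $\zeta_n$ are uniformly bounded. As $\rho_n(0)\to0$, we have $\underline\rho(0)\le0\le\overline\rho(0)$, and Lemma~\ref{lem:chase} gives
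\begin{equation}\label{eq:crude}
\limsup_n\chi_n(s_n)\le\sup_{[0,s]}\overline\rho\qquad\text{whenever }s_n\to s\in[0,T).
\end{equation}
We prove the upper bound in (i); the proof of the lower bound is the same. The case $s=0$ is contained in \eqref{eq:crude}.

\smallskip
\emph{The case $0<s<x_*$.} For $a>0$, define the crossing time and its rescaled advance by
\[
\eta_n(a)=\inf\{y:d_n(y)\ge F(a)\},\qquad\theta_n(a)=\frac{a-\eta_n(a)}{\ep_n},
\]
with $\inf\emptyset=\infty$. On compact subsets of $(0,x_*\wedge T)$, the derivative $F'$ is bounded below. Since $\zeta_n$ is bounded, $\theta_n$ is uniformly bounded on such sets for large $n$. For $a$ in such a set, put $\Theta_n(a)=\int_{(0,a]}\theta_n\,d\nu$. This is finite because $\eta_n$ is nonnegative and nondecreasing.

By Lemma~\ref{lem:profile}(i), $\Psi(d_n(y))=\nu\{a:\eta_n(a)\le y\}$. Therefore
\begin{equation}\label{eq:crossing}
\int_0^y\Psi\circ d_n=\int(y-\eta_n(a))^+\,\nu(da),\qquad\int_0^y\Psi\circ F=\int(y-a)^+\,\nu(da).
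\end{equation}
So $\chi_n(s_n)$ is the $\nu$-integral of $\ep_n^{-1}[(s_n-\eta_n(a))^+-(s_n-a)^+]$. Fix a small $\delta>0$. For large $n$ this integrand equals $\theta_n(a)$ when $a\le s-\delta$, vanishes when $a\ge s+\delta$, and is at most $|\theta_n(a)|$ in absolute value in between. Since $\nu\{s\}=0$, we conclude that
\begin{equation}\label{eq:chiTheta}
\chi_n(s_n)=\Theta_n(s)+o(1).
\end{equation}

Let $\Phi(y)=F(y)+\int_0^y\Psi\circ F$, so that $\ep_n\rho_n(y)=d_n(y)+\int_0^y\Psi\circ d_n-\Phi(y)$. By \eqref{eq:munu}, $\Phi$ has the continuous derivative $\mu(0,y]$. We evaluate the three terms at $y=\eta_n(a)$. Uniformly for $a$ in compact subsets of $(0,x_*\wedge T)$,
\begin{align*}
d_n(\eta_n(a))&=F(a)+o(\ep_n),\\
\int_0^{\eta_n(a)}\Psi\circ d_n&=\int_{(0,a]}\big(\eta_n(a)-\eta_n(a')\big)\,\nu(da')\\
&=\Phi(a)-F(a)-\ep_n\theta_n(a)\nu(0,a]+\ep_n\Theta_n(a),\\
\Phi(\eta_n(a))&=\Phi(a)-\ep_n\theta_n(a)\mu(0,a]+o(\ep_n).
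\end{align*}
The first formula uses the bound on the jumps. The second is exact, and uses \eqref{eq:crossing} and the monotonicity of $\eta_n$. Combining the three with \eqref{eq:munu}, we obtain
\begin{equation}\label{eq:linearized}
\rho_n(\eta_n(a))=\Theta_n(a)+af(a)\theta_n(a)+o(1).
\end{equation}

This linear equation has the integrating factor $1/f$. Indeed, $d(1/f)(a)=\nu(da)/(af(a)f(a-))$, and the product rule for Stieltjes integrals gives
\[
d\Big(\frac{\Theta_n}f\Big)(a)=\Theta_n(a)\,d\Big(\frac1f\Big)(a)+\frac{\theta_n(a)\,\nu(da)}{f(a-)}=\big(\Theta_n(a)+af(a)\theta_n(a)\big)\,d\Big(\frac1f\Big)(a).
\]
Fix $a_0\in(0,s)\setminus\Sigma$ and integrate over $(a_0,s]$. Using \eqref{eq:linearized}, and \eqref{eq:chiTheta} at both $s$ and $a_0$, we find
\[
\chi_n(s_n)=\kappa_s[0,a_0]\,\chi_n(a_0)+\int_{(a_0,s]}\rho_n(\eta_n(a))\,\kappa_s(da)+o(1).
\]
Since $\eta_n(a)\to a$, Fatou's lemma and \eqref{eq:crude} give
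\[
\limsup_n\chi_n(s_n)\le\kappa_s[0,a_0]\sup_{[0,a_0]}\overline\rho+\int_{(a_0,s]}\overline\rho\,d\kappa_s .
\]
As $a_0\downarrow0$, the right-hand side tends to $\int\overline\rho\,d\kappa_s$, by upper semicontinuity at zero.

\smallskip
\emph{The case $s=x_*$.} For $a\in(0,s)\setminus\Sigma$, Lemma~\ref{lem:chase} and the previous case give
\[
\limsup_n\chi_n(s_n)\le\max\Big\{\int\overline\rho\,d\kappa_a,\ \sup_{[a,s]}\overline\rho\Big\}.
\]
As $a\uparrow s$ we have $\kappa_a\to\delta_s$ weakly. So the upper limit of the right-hand side is at most $\overline\rho(s)$.

\smallskip
\emph{The case $s>x_*$.} It suffices to show that $\zeta_n(s_n)\to0$. The hypothesis on $\sup d_n$ gives $\limsup_n\zeta_n(s_n)\le0$. Suppose that $d_n(s_n)\le u_*-\delta\ep_n$ along a subsequence, for some $\delta>0$. Then
\[
\chi_n(s_n)-\chi_n(x_*)\le-(s_n-x_*)\frac{1-\Psi(u_*-\delta\ep_n)}{\ep_n}\to-\infty
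\]
by Lemma~\ref{lem:profile}(iii). This contradicts the boundedness of $\chi_n$, and (i) is proved.

\smallskip
\emph{Proof of (ii).} Put $\chi(y)=\int\rho\,d\kappa_y$. By (i), $\chi_n\to\chi$ off $\Sigma$. Take a small $\delta>0$ with $s\pm\delta\notin\Sigma$. Since $f(s-)>0$, for large $n$ we have $d_n(y)\ge F(y-C\ep_n)$ on $[s-\delta,s]$, with $C$ independent of $\delta$. Likewise $\Psi(d_n(y))\le\Psi(F(y+C\ep_n))$ on $[s,s+\delta]$; this is trivial if $s=x_*$. Integrating,
\[
\chi_n(s)-\chi_n(s-\delta)\ge-C\nu(s-2\delta,s),\qquad\chi_n(s+\delta)-\chi_n(s)\le C\nu(s,s+2\delta).
\]
Both intervals are open, so their measures tend to zero with $\delta$. Hence every limit point $\lambda$ of $\chi_n(s)$ satisfies $\lambda\ge\max\{\chi(s-),\chi(s)\}$.

Conversely, apply Lemma~\ref{lem:chase} on $[s-\delta,s]$ and on $[s,s+\delta]$, and let $\delta\to0$. This gives $\lambda\le\max\{\chi(s-),\rho(s)\}$ and $\chi(s)\ge\min\{\lambda,\rho(s)\}$. So if $\lambda>\chi(s-)$, then $\lambda\le\rho(s)$, and hence $\lambda\le\chi(s)$.
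\end{proof}

We now let $x$ vary. On $\Omega=[0,2)\times(0,\infty)$, define
\begin{align*}
w_n(t,x)&=\sqrt n\,N_{nt}(x/n),&z_n(t,x)&=\sqrt n\,Z_{nt}(x/n),\\
j_n(t,x)&=J_{nt}(x/n)/\sqrt n,&r_n(t,x)&=R_{nt}(x/n)/\sqrt n .
\end{align*}
Then $z_n(1,\cdot)=\sqrt n(D_n-F)$, and
\begin{equation}\label{eq:rescaled}
z_n=x(r_n-j_n),\qquad r_n=Hj_n+w_n/x .
\end{equation}
Let $\omega(x)=x^{1/4}+x^{3/4}$, and define
\[
\K g(t,x)=\int g(a/x,x)\,\kappa_{tx}(da).
\]
The operator $\K$ averages over times in $[0,t]$ at fixed $x$, and $H(\omega/x)\le\frac45\,\omega/x$. So $H\K$ has norm at most $4/5$ on the space of Borel functions on $\Omega$ with the norm $\sup|g|x/\omega$. For a function $w$ with $\sup|w|/\omega<\infty$, we may therefore define
\begin{equation}\label{eq:G}
r=\sum_{k\ge0}(H\K)^k(w/x),\qquad G(x)=x\,(r-\K r)(1,x),\qquad G(0)=0 .
\end{equation}
Here $r$ is the unique solution of $r=H\K r+w/x$ in that space.

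\begin{proposition}\label{prop:linear}
For each $n$, let $w_n$ and $D_n$ be computed from some trajectory of the process, which may depend on $n$. Suppose that $w$ is continuous on $\Omega$, that $\sup|w|/\omega<\infty$, and that $\sup|w_n-w|/\omega\to0$. Then the function $G$ of \eqref{eq:G} is c\`adl\`ag and continuous off $\Sigma$, and the limits (i)--(iii) of Theorem~\ref{thm:clt} hold.
\end{proposition}

\begin{proof}
Since $H\omega\le4\omega$, Proposition~\ref{prop:stability} gives, for large $n$,
\begin{equation}\label{eq:dominated}
|j_n|+|r_n|\le C\omega/x,\qquad|z_n|\le C\omega .
\end{equation}
Let $(t_n,x_n)\to(t,x)\in\Omega$. Apply Lemma~\ref{lem:onedim} with $\ep_n=n^{-1/2}$, some $T\in(tx,2x)$, and $d_n(s)=\Dt_{ns/x_n}(x_n/n)$. The hypotheses on $d_n$ follow from \eqref{eq:b} and \eqref{eq:cap}. Moreover $\chi_n(s)=x_nj_n(s/x_n,x_n)$ and $\rho_n(s)=x_nr_n(s/x_n,x_n)$. So if $tx\notin\Sigma$, then
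\begin{equation}\label{eq:sandwich}
\K\underline r(t,x)\le\liminf_nj_n(t_n,x_n)\le\limsup_nj_n(t_n,x_n)\le\K\overline r(t,x).
\end{equation}
For an arbitrary $(t,x)\in\Omega$, write $Hj_n(t_n,x_n)=\int_0^1j_n(t_n,x_n/y)\,dy$. We have $tx/y\notin\Sigma$ for all but countably many $y$. Fatou's lemma, which applies by \eqref{eq:dominated}, and \eqref{eq:rescaled} now give
\[
\overline r\le H\K\overline r+w/x,\qquad\underline r\ge H\K\underline r+w/x\qquad\text{on all of }\Omega .
\]
Thus $0\le\overline r-\underline r\le H\K(\overline r-\underline r)$. Since $H\K$ is a strict contraction, $\overline r=\underline r$, and the common value is $r$. So $r$ is continuous and $r_n\to r$ locally uniformly. The regularity of $G$ follows from that of $s\mapsto\kappa_s$, and at zero from $|G|\le C\omega$.

Statement (i) now follows from \eqref{eq:rescaled} and \eqref{eq:sandwich} when $x>0$, and from \eqref{eq:dominated} when $x=0$. For (ii), take $x_n=x$ above and apply Lemma~\ref{lem:onedim}(ii) at $s=x$, with $\rho(a)=xr(a/x,x)$. It gives
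\[
z_n(1,x)\to\rho(x)-\max\Big\{\int\rho\,d\kappa_{x-},\int\rho\,d\kappa_x\Big\}=\min\{G(x-),G(x)\}.
\]
Statement (iii) follows from (i), \eqref{eq:mudiff} and \eqref{eq:dominated} by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

Let $\xi$ have law $\nu$, and let $v$ be an independent uniform variable on $(0,1)$. Let $W$ be the centered Gaussian field with
\begin{equation}\label{eq:W}
\E\big[W(t,x)W(t',y)\big]=\int_0^{t\wedge t'}\Cov\big(b(\xi/s,v,x),\,b(\xi/s,v,y)\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:fclt}
The field $W$ has a continuous version, and $w_n/\omega$ converges in law to $W/\omega$ in the space $\ell^\infty(\Omega)$ of bounded functions with the uniform norm. The limit law is tight.
\end{lemma}

\begin{proof}
We first find the limiting law of the interval that is split. By \eqref{eq:stability} and \eqref{eq:noise2}, almost surely $x\sup_{t\ge0}|J_t(x)|\to0$ as $x\to0$. Hence, for all $t,x>0$,
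\[
\int_0^t\Psi(\Dt_{ns}(x/n))\,ds\to\int_0^t\Psi(F(sx))\,ds .
\]
The integrands are nondecreasing in $s$, so they converge wherever the limiting one is continuous. Taking $s=1$ gives $\Psi(D_n(x))\to\nu(0,x]$ for $x\notin\Sigma$. That is, almost surely the law of $n\ell_n$ given $\filt_n$ converges weakly to $\nu$.

Fix $x,y>0$. By the homogeneity of $b$, the predictable covariation of the martingales $\sqrt nM_{nt}(x/n)$ and $\sqrt nM_{nt}(y/n)$ is
\[
\frac1n\sum_{k=n_0}^{\lfloor nt\rfloor-1}\Cov\big(b(n\ell_k,v_k,x),\,b(n\ell_k,v_k,y)\,\big|\,\filt_k\big).
\]
For $k=\lfloor ns\rfloor$ with $s>0$, the conditional law of $n\ell_k$ tends to the law of $\xi/s$. The integrals over $v$ of $b(\ell,v,x)$, of $b(\ell,v,y)$ and of their product are bounded functions of $\ell$, continuous except at $x$ and $y$. So the summand converges to the integrand in \eqref{eq:W} for all but countably many $s$. By bounded convergence, the covariation converges almost surely to \eqref{eq:W} with $t'=t$.

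The jumps of these martingales are $O(n^{-1/2})$ deterministically. The martingale central limit theorem \cite[Theorem 7.1.4]{EK86} and \eqref{eq:NM} now show that, for any $x_1,\dots,x_d$, the processes $w_n(\cdot,x_i)$ converge jointly in law, uniformly in time, to the continuous processes $W(\cdot,x_i)$.

It remains to control the dependence on $x$. By \eqref{eq:noise1}, $\|\sup_t\sup_{x\le a}|w_n|\|_4\le C\sqrt a$ for all $a>0$. Summing over dyadic blocks gives, for $K\ge1$,
\[
\Big\|\sup_t\sup_{x\notin[1/K,K]}|w_n(t,x)|/\omega(x)\Big\|_4\le CK^{-1/4}.
\]
Next fix $a$ and $i$. Apply Lemma~\ref{lem:chaining} at scale $a/n$, with $p=4$, $\tau=\infty$ and $m=Cn/a$, as \eqref{eq:Ainfty} allows for large $n$. With \eqref{eq:NM} this gives
\[
\limsup_n\Big\|\sup_t\ \sup_{x,x'\in[a,2a],\ |x-x'|\le a2^{-i}}|w_n(t,x)-w_n(t,x')|\Big\|_4\le C2^{-i/4}\sqrt a .
\]
Together with the uniform convergence in time at finitely many $x_i$, these two bounds show that $w_n/\omega$, extended by zero at $x\in\{0,\infty\}$, is asymptotically equicontinuous in probability on the compact space $[0,2]\times[0,\infty]$. Asymptotic equicontinuity and convergence of the marginals imply the lemma \cite[Section 1.5]{vdVW96}.
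\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By the almost sure representation theorem \cite[Theorem 1.10.4]{vdVW96}, we can realize $W$ and, for each $n$, a copy of the process so that $\sup|w_n-W|/\omega\to0$ almost surely. Proposition~\ref{prop:linear} gives (i)--(iii), with $G$ defined by \eqref{eq:G} for $w=W$. Each $G(x)$ is an absolutely convergent series of integrals of $W$ against deterministic measures. So $G$ is centered Gaussian, and its law depends only on $\Psi$.

It remains to show that $\Var G(x)>0$ for $x\in(0,x_*)\setminus\Sigma$. We isolate the noise created just before time $1$. For $0<h<1/2$, let
\[
W_h(t,y)=W(t,y)-W(t\wedge(1-h),y),
\]
and define $r_h$ and $G_h$ by \eqref{eq:G} with $w=W_h$. The fields $W_h$ and $W-W_h$ are independent, so $\Var G(x)\ge\Var G_h(x)$.

As $f$ is nonincreasing, $y^2f(y)\le2F(y)\le2$. By \eqref{eq:b},
\[
\E\,b(\xi/s,v,y)^2\le2y^3sf(sy)\le4y/s .
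\]
Hence $\|W_h(t,y)\|_2\le\sqrt{8hy}$ for $t\le1$. Since $H$ multiplies $y^{-1/2}$ by $2/3$, the series \eqref{eq:G} gives $\|r_h(t,y)\|_2\le3\sqrt{8h/y}$ for $t\le1$. Also $W_h(t,y)$, and therefore $r_h(t,y)$, vanishes when $t\le1-h$ and when $y\ge x_*/(1-h)$. Consequently
\[
\|\K r_h(1,y)\|_2\le3\sqrt{8h/y}\ \kappa_y(y-hy,y]\ \one{y<x_*/(1-h)}.
\]
This is $o(\sqrt h)$ as $h\to0$, for every $y\notin\Sigma\cup\{x_*\}$. Now
\[
G_h(x)=W_h(1,x)+x(H-1)\K r_h(1,x),
\]
so dominated convergence gives $\|G_h(x)-W_h(1,x)\|_2=o(\sqrt h)$. Finally, $h^{-1}\Var W_h(1,x)\to\Var b(\xi,v,x)$ because $x\notin\Sigma$. This limit is positive because $\Pr(\xi>x)>0$. So $\Var G_h(x)>0$ for small $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kolmogorov}}\label{sec:kolmogorov}

Recall that $\mu$ is the law of $U\xi$. We have $F(y)\le y$ by \eqref{eq:munu}, and $F(y)\ge cy^2$ for small $y$ because $f$ is nonincreasing. Hence, for small $y$,
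\begin{equation}\label{eq:small}
\Psi(cy^2)\le\mu(0,y]\le\sqrt y+\Psi(\sqrt y).
\end{equation}

\begin{proof}[Proof for $\beta>1$]
By \eqref{eq:small}, $\mu(0,2^{-i}]\le Ci^{-\beta}$ for $i\ge1$. Put $\Delta=n\,\E\,d_K(\mu_n,\mu)$ and $L=\lceil\sqrt n\rceil$. For $k\in\mathbb Z$, put
\[
a_k=2^{-k}/n,\qquad S_k=a_k^{-1}\sup_{t\le n}\ \sup_{x\in[a_k,2a_k]}|N_t(x)| .
\]
With $T=n$ we have $(N^*+HN^*)(x)/x\le2\sum_{k\le L}S_k$ for all $x\ge a_L$. Use \eqref{eq:count} for these $x$, and the monotonicity of distribution functions for smaller $x$. This gives
\begin{equation}\label{eq:Delta}
\Delta\le n\mu(0,2^{-L}]+8\sum_{k\le L}\E S_k .
\end{equation}
The first term is at most $C\sqrt n$. By \eqref{eq:noise1}, $\E S_k\le Ca_k^{-1/2}$, so the terms with $k\le0$ also contribute at most $C\sqrt n$.

For $k\ge1$, let $m_k=4+\E\Dt_n(a_k)/a_k$. We claim that $\E S_k\le C\sqrt{m_k}$. By \eqref{eq:NM} it is enough to prove this for $S_k'$, defined like $S_k$ with $M$ in place of $N$. For $\lambda\ge1$, let $m=\lambda^{4/3}m_k$ and $\tau=\inf\{i:A_{i+1}(a_k)>ma_k\}$. This is a stopping time, and $A_\tau(a_k)\le ma_k$. Since $\E A_n\le\E\Dt_n$, Markov's inequality and Lemma~\ref{lem:chaining} with $p=4$ give
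\[
\Pr\big(S_k'>\lambda\sqrt{m_k}\big)\le\Pr(\tau<n)+\frac{Cm^2}{\lambda^4m_k^2}\le\frac{m_k}m+\frac{Cm^2}{\lambda^4m_k^2}\le C\lambda^{-4/3}.
\]
Integrating over $\lambda$ proves the claim.

An interval of length at most $a_i$ contributes at most $2$ to $\sum_{k\ge i}\Dt_n(a_k)/a_k$, and a longer one contributes nothing. So the expectation of this sum is at most $2n\,\E\mu_n(0,2^{-i}]\le Cni^{-\beta}+2\Delta$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\le k<2i}\E S_k\le C\Big(i+\sqrt{ni^{1-\beta}}+\sqrt{i\Delta}\Big).
\]
Sum over the powers of two $i\le L$ and insert the result in \eqref{eq:Delta}. Since $\beta>1$, we get $\Delta\le C\sqrt n+Cn^{1/4}\sqrt\Delta$. As $\Delta$ is finite, $\Delta\le C\sqrt n$.
\end{proof}

\begin{proof}[Proof for $\beta<1$]
Choose $\gamma$ with $1/(1+\beta)<\gamma<1/(2\beta)$, and let $L=n^\gamma$. By \eqref{eq:small}, both $\mu(0,e^{-L}]$ and $\mu(0,e^{-L/2}]$ are of order $L^{-\beta}$, which is much larger than $n^{-1/2}$. With probability tending to one, $v_k\in[n^{-2},1-n^{-2}]$ for all $k<n$. It suffices to show that on this event $d_K(\mu_n,\mu)\ge\mu(0,e^{-L}]$ for large $n$.

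Suppose not. Then some interval at time $n$ has length at most $e^{-L}/n$. Consider its first ancestor of length at most $e^{-L/2}/n$. For large $n$ this ancestor is not an initial interval, so its length is at least $n^{-2}e^{-L/2}/n$. A split reduces length by a factor of at most $n^2$. Hence by time $n$ the ancestor has been cut into at least $L/(4\log n)$ pieces, and
\[
\frac L{4n\log n}\le\mu_n(0,e^{-L/2}]\le\mu(0,e^{-L/2}]+\mu(0,e^{-L}]\le CL^{-\beta}.
\]
This is false for large $n$, because $\gamma(1+\beta)>1$.
\end{proof}

\end{document}
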